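\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath}
\usepackage[varg]{txfonts}
\usepackage{hyperref}

\title{Finding Restricted 2-Chain Subgraph Covers by Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Simple-triangle graphs can be recognized by covering a bipartite graph with
two chain subgraphs, the first of which must avoid a prescribed set of edges.
Takaoka [WALCOM 2017] showed that such a cover can be obtained from any
solution of a 2-satisfiability instance. His proof eliminates several local
configurations through a long case analysis. We give a short proof of his
theorem, with the same time bound. It rests on one operation, similar to the
partition step of quicksort. In one color class of the solution, this
operation destroys every induced $2K_2$ through a chosen vertex and creates
no new one. A single pass over the vertices therefore yields one chain
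subgraph, and a topological sort yields the other.
\end{abstract}

\section{Introduction}
Fix two parallel lines, and consider triangles with the apex on the first
line and the base on the second. The intersection graphs of such triangles
are the \emph{simple-triangle graphs}, or \emph{PI graphs}, of Corneil and
Kamula~\cite{CK87}. Mertzios~\cite{Mertzios15} gave the first polynomial-time
algorithm for recognizing them. Takaoka~\cite{Takaoka17} then generalized the
covering problem at the core of that algorithm to the \emph{restricted
2-chain subgraph cover} problem, and solved it through 2-satisfiability (2SAT).

Writing down the 2SAT instance is easy. The difficulty is to turn a
satisfying assignment into a cover, and this paper gives a simpler way to do
so. The only outside result needed is that a satisfying assignment of a 2SAT
instance can be found, or shown not to exist, in linear time~\cite{APT79}.

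\subsection{Linear-Interval Cover}
We write $G=(U,V,E)$ for a bipartite graph and $uv$ for a pair with $u\in U$
and $v\in V$. The pairs in $\hat E=(U\times V)\setminus E$ are the
\emph{non-edges}. A \emph{$2K_2$ of} a set $S\subseteq U\times V$ consists of
four vertices $u,u',v,v'$ with $uv,u'v'\in S$ and $uv',u'v\notin S$. The graph
$(U,V,S)$ is a \emph{chain graph} if $S$ has no $2K_2$, or equivalently, if the
neighborhoods of the vertices of $U$ are linearly ordered by inclusion. Two
chain graphs $G_1=(U,V,E_1)$ and $G_2=(U,V,E_2)$ with $E_1\cup E_2=E$ form a
\emph{2-chain subgraph cover} of $G$.

The next two results explain the connection with recognition; our proofs do
not use them. A family of triangles as above is partially ordered by the
relation ``lies entirely to the left of'', and the resulting orders are the
\emph{linear-interval orders}. Their incomparability graphs are thus the
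simple-triangle graphs.

\begin{theorem}[\cite{COS08}]
If two partial orders have the same comparability graph and one is a
linear-interval order, then so is the other.
\end{theorem}

\begin{theorem}[\cite{Mertzios15}]
Let $\prec$ be a strict partial order on $\{a_1,\dots,a_n\}$, and let $G$ be
the bipartite graph with edges $a_ia_j'$ for all $i,j$ with $a_i\not\prec a_j$.
Then $\prec$ is a linear-interval order if and only if $G$ has a 2-chain
subgraph cover $(G_1,G_2)$ in which $G_1$ contains none of the edges $a_ia_i'$.
\end{theorem}

\subsection{Restricted 2-Chain Subgraph Cover}
Takaoka's problem allows an arbitrary set of edges to be excluded from $G_1$.
\begin{center}
\fbox{\parbox{0.93\linewidth}{
{\sc Restricted 2-Chain Subgraph Cover}\\[.8ex]
\begin{tabular}{rl}
\emph{Input:} & $G=(U,V,E)$ and $F\subseteq E$.\\
\emph{Output:} & A 2-chain subgraph cover $(G_1,G_2)$ of $G$ with
$E_1\cap F=\emptyset$,\\
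& or a report that there is none.
\end{tabular}}}
\end{center}
We call such a cover \emph{restricted}. Put $m=|E|$, $\hat m=|\hat E|$, and
$f=|F|$. If $m\hat m=0$, then $G$ is a chain graph and we may take
$E_1=\emptyset$ and $E_2=E$. We therefore assume $m,\hat m\ge1$. Then
$|U||V|=m+\hat m\le 2m\hat m$, so there is time to store $G$ and $F$ in a
matrix. We prove the main theorem of~\cite{Takaoka17} in the following form.

\begin{theorem}\label{thm:main}
A restricted cover can be found, or shown not to exist, in $O(m\hat m)$ time.
\end{theorem}
The bound stated in~\cite{Takaoka17} is
$O(m\hat m+\min\{m^2,\hat m(\hat m+f)\})$. It is the same bound, since the
second term is at most $2m\hat m$.

We keep the terminology of that paper. Edges $uv$ and $u'v'$ are \emph{in
conflict} if $uv',u'v\in\hat E$, and an edge is \emph{committed} if it is in
conflict with some edge. A coloring of all the edges of $G$ with red and blue
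is \emph{admissible} if it has the following properties.
\begin{description}
\item[(P1)] Every red edge is committed and lies outside $F$.
\item[(P2)] If $pq\in\hat E$ and the edges $uq,pv$ are blue, then $uv\in E$.
\item[(P3)] If $pq\in\hat E$ and the edges $uq,pv$ are red, then
$uv\in E\setminus F$.
\end{description}
We say that (P2) or (P3) is applied \emph{at} the non-edge $pq$. Together they
imply that edges in conflict have different colors.

An admissible coloring is exactly an \emph{$(A,C)$-free bipartition} of the
committed edges in the sense of~\cite{Takaoka17}, with all other edges colored
blue. Indeed, (P2) excludes the configuration called $(A_2)$ there, and (P3)
excludes $(A_1)$ and $(C)$. The following is therefore the characterization
proved in that paper.

\begin{theorem}\label{thm:char}
A restricted cover exists if and only if an admissible coloring exists.
\end{theorem}

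Both theorems come from an algorithm with three steps, treated in
Sections~\ref{sec:color}--\ref{sec:add}.
\begin{description}
\item[Step 1:] Find an admissible coloring by 2SAT.
\item[Step 2:] Pivot on vertices of $V$, each at most once. The blue edges now
form $G_2$.
\item[Step 3:] Extend the red edges to $G_1$ by a topological sort.
\end{description}

\subsection{Related Work}
For $F=\emptyset$, Theorem~\ref{thm:char} says that two chain subgraphs suffice
exactly when the conflict relation defines a bipartite graph. This case goes
back to Cogis~\cite{Cogis82} and to Ibaraki and Peled~\cite{IP81}. Raschle and
Simon~\cite{RS95} extended it to threshold covers of arbitrary graphs. Francis
and Jacob~\cite{FJ} gave a short proof of this case by a lexicographic choice
of colors along a Lex-BFS ordering; they do not treat excluded edges. Ma and
Spinrad~\cite{MS94} solve the problem with $F=\emptyset$ in quadratic time.

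The closest earlier work is~\cite{Takaoka17}, which is also the only proof for
general $F$ that we know. Step~1 is taken from it, as is the plan of coloring,
recoloring, and completing. Its recoloring is performed at each non-edge and
removes two further local configurations. Verifying it takes five cases,
divided into thirteen subcases. A second case analysis then shows that the
blue and uncommitted edges form a chain graph, and a third treats alternating
cycles. Takaoka's later $O(nm)$-time recognition algorithm~\cite{Takaoka20},
where $n$ and $m$ refer to the graph being recognized, repairs a 2SAT solution
by reversing arcs of the directed triangles through each vertex. It does not
address the general covering problem.

What is new here is the recoloring operation of Step~2. It makes one whole
block of the adjacency matrix blue and clears the opposite block of blue
edges. Progress is then immediate, and the two further configurations never
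have to be considered. The operation is modeled on quicksort for tournaments,
as used by Ailon, Charikar, and Newman~\cite{ACN08}. Step~3 uses the known
description of chain completions by alternating cycles
(see~\cite{DFGKM11,Takaoka17}), and we include the short argument needed.

\section{Algorithm}

\subsection{Coloring Edges}\label{sec:color}
\begin{lemma}\label{lem:color}
If a restricted cover exists, then so does an admissible coloring. An
admissible coloring can be found, or shown not to exist, in $O(m\hat m)$ time.
\end{lemma}
\begin{proof}
Given a restricted cover, color an edge red if it is committed and not in
$E_2$, and blue otherwise. Red edges lie in $E_1$, which gives (P1). A
violation of (P3) would be a $2K_2$ of $E_1$. Two blue edges violating (P2)
would be committed, and so would form a $2K_2$ of $E_2$.

For the algorithm, list all choices of a non-edge $pq$ and edges $e=uq$ and
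$e'=pv$. A choice is determined by $(e,e')$, and also by $(pq,uv)$. Hence there
are at most $\min\{m^2,\hat m(m+\hat m)\}\le 2m\hat m$ choices. Let the
variable $x_e$ mean that $e$ is blue. For each choice, write the clause
$(x_e\vee x_{e'})$ if $uv\in\hat E\cup F$. If $uv\in\hat E$, also write
$(\overline{x_e}\vee\overline{x_{e'}})$ and mark $e$ and $e'$ as committed.
Finally, write $(x_e)$ for each edge $e$ that is unmarked or in $F$. This 2SAT
instance expresses (P1)--(P3), and it is built and solved in $O(m\hat m)$ time.
\qed
\end{proof}

\subsection{Recoloring Edges}\label{sec:pivot}
Take an admissible coloring with set of blue edges $B$, and a vertex $c\in V$.
Let $X$ be the set of blue neighbors of $c$, and let $Y$ be the set of common
neighbors of $X$ in $G$:
\[
X=\{x\in U\mid xc\in B\},\qquad
Y=\{y\in V\mid xy\in E\text{ for all }x\in X\}.
\]
Thus $c\in Y$ and $X\times Y\subseteq E$. To \emph{pivot on $c$} is to replace
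$B$ by
\[
B'=\bigl(B\cup(X\times Y)\bigr)\setminus
\bigl((U\setminus X)\times(V\setminus Y)\bigr)
\]
and to color the edges outside $B'$ red. See Figure~\ref{fig:pivot}(a).

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c@{\qquad}c}
\begin{tabular}{c|cc}
 & $Y$ & $V\setminus Y$\\ \hline
$X$ & all blue & unchanged\\
$U\setminus X$ & unchanged & no blue
\end{tabular}
&
\begin{tabular}{c|ccc}
 & $c$ & $v$ & $z$\\ \hline
$x$ & blue & -- & red\\
$u$ & red & blue & --\\
$w$ & -- & red & blue
\end{tabular}\\
(a) & (b)
\end{tabular}
\caption{(a) The result of pivoting on $c$. (b) The old colors around a
dropped edge $uv$ in the proof of Lemma~\ref{lem:admissible}. Dashes are
non-edges.}
\label{fig:pivot}
\end{figure}

\begin{lemma}\label{lem:progress}
Every $2K_2$ of $B'$ is a $2K_2$ of $B$ and does not contain $c$.
\end{lemma}
\begin{proof}
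Let $uv,u'v'\in B'$ and $uv',u'v\notin B'$. If $u\in X$ and $u'\notin X$, then
$uv'\notin B'$ gives $v'\notin Y$, while $u'v'\in B'$ gives $v'\in Y$. By this
contradiction and symmetry, either $u,u'\in X$, and then $v,v'\notin Y$, or
$u,u'\notin X$, and then $v,v'\in Y$. So all four pairs lie in one of the two
blocks where $B'$ agrees with $B$. The first block does not involve $c$, and
the second has no blue edge at $c$.
\qed
\end{proof}

\begin{lemma}\label{lem:admissible}
The coloring obtained by pivoting is admissible.
\end{lemma}
\begin{proof}
In this proof, red and blue always refer to the old coloring. Call the edges
of $B\setminus B'$ \emph{dropped}. We first show:
\begin{quote}
$(*)$\quad If $uv$ is dropped, then $uv$ is committed, and there is a non-edge
$wc$ such that $uc$ and $wv$ are red.
\end{quote}
See Figure~\ref{fig:pivot}(b). We have $u\notin X$ and $v\notin Y$, so
$xv\in\hat E$ for some $x\in X$. As $uv$ and $xc$ are blue, (P2) at $xv$ shows
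that $uc$ is an edge, and it is red because $u\notin X$. By (P1), $uc$ is in
conflict with an edge $wz$. Thus $wc,uz\in\hat E$ and $wz$ is blue. Now (P2) at
$uz$ gives $wv\in E$, and (P2) at $wc$ gives $xz\in E$. The edge $wv$ is red,
being in conflict with $xc$, and $uv$ is in conflict with $xz$. This
proves~$(*)$.

By $(*)$ and (P3) at $wc$, a dropped edge is committed and lies outside $F$. So
the new coloring satisfies (P1). It also satisfies (P2): two edges of $B'$ in
conflict would form a $2K_2$ of $B'$, and hence would both be blue by
Lemma~\ref{lem:progress}.

Suppose that it violates (P3). Then there are edges $uv,u'v'\notin B'$ with
\begin{equation}\label{eq:bad}
uv',\,u'v\in\hat E\cup F,
\end{equation}
where at least one of these two pairs is a non-edge. By the old (P3), the
edges $uv$ and $u'v'$ are not both red, so we may assume that $uv$ is dropped.
Take $w$ from~$(*)$, and consider the pairs $u'c$ and $wv'$.

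Neither pair is red. Otherwise (P3) at $wc$, applied to $u'c,wv$ or to
$uc,wv'$, would contradict~\eqref{eq:bad}. Since $u'c$ is not red, $(*)$ shows
that $u'v'$ is not dropped, so $u'v'$ is red.

Neither pair is a non-edge. Otherwise (P3) at $u'c$ applied to $uc,u'v'$, or
(P3) at $wv'$ applied to $u'v',wv$, would contradict~\eqref{eq:bad}.

Hence both pairs are blue. Then $u'\in X$, and (P2) at $wc$ gives $xv'\in E$
for every $x\in X$, that is, $v'\in Y$. So $u'v'\in B'$, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:chain}
Any admissible coloring can be turned, in $O(m\hat m)$ time, into one whose
blue edges form a chain graph.
\end{lemma}
\begin{proof}
Pivot once on each vertex of $V$ that is incident with both an edge and a
non-edge. By Lemmas~\ref{lem:progress} and~\ref{lem:admissible}, the final
coloring is admissible and none of these vertices lies in a $2K_2$ of its blue
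edges. Any other vertex of $V$ is either isolated or joined to all of $U$ by
uncommitted edges, which are blue. It lies in no such $2K_2$ either. There are
at most $\min\{m,\hat m\}$ pivots, and each takes $O(|U||V|)=O(m+\hat m)$ time.
\qed
\end{proof}

\subsection{Completing the Cover}\label{sec:add}
\begin{lemma}\label{lem:add}
Suppose that the blue edges of an admissible coloring form a chain graph. Then
a chain graph $G_1$ with $E_1\subseteq E\setminus F$ that contains all red edges
can be found in $O(m+\hat m)$ time.
\end{lemma}
\begin{proof}
Form a digraph on $U\cup V$ with an arc $u\to v$ for each red edge $uv$ and an
arc $v\to u$ for each $uv\in\hat E\cup F$. Suppose that it has a directed
cycle, and let $u_1\to v_1\to u_2\to\dots\to v_k\to u_1$ be a shortest one. By
(P1), $k\ge2$. The blue neighborhoods are nested, so we may assume that $u_1$
has the smallest one among the $u_i$. Since $u_2v_2$ is not blue, neither is
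$u_1v_2$. Nor is $u_1v_2$ red, as this would shorten the cycle. So
$u_1v_2\in\hat E$, and (P3) at $u_1v_2$ gives $u_2v_1\in E\setminus F$. This
contradicts the arc $v_1\to u_2$.

The digraph therefore has a topological order, which can be found in
$O(m+\hat m)$ time. Let $E_1$ consist of all pairs $uv$ such that $u$ precedes
$v$. This set contains the red edges, avoids $\hat E\cup F$, and has nested
neighborhoods.
\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:char}]
Apply Lemma~\ref{lem:color}. If there is no admissible coloring, then there is
no restricted cover. Otherwise, let $G_2$ be the blue chain graph given by
Lemma~\ref{lem:chain}, and let $G_1$ be given by Lemma~\ref{lem:add}. Every edge
is red or blue, so $(G_1,G_2)$ is a restricted cover. The total time is
$O(m\hat m)$.
\qed
\end{proof}

\section{Concluding Remarks}
Admissible colorings are closed under pivoting, and this fact reduces the
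restricted 2-chain subgraph cover problem to 2SAT with very little further
work. Pivoting on vertices also has an algorithmic benefit. For a graph with
$n$ vertices, $m\hat m$ can be of order $n^4$, whereas Steps~2 and~3 always take
$O(n^3)$ time. A standard compression of the clauses, given in the Appendix,
brings Step~1 within the same bound.

\begin{proposition}\label{prop:cubic}
The restricted 2-chain subgraph cover problem can also be solved in
$O(|U||V|\min\{|U|,|V|\})$ time.
\end{proposition}
We do not know whether the quadratic bound of~\cite{MS94} extends to arbitrary
sets $F$.

\begin{thebibliography}{99}
\bibitem{ACN08}
Ailon, N., Charikar, M., Newman, A.: Aggregating inconsistent information:
ranking and clustering. J. ACM 55(5) (2008)

\bibitem{APT79}
Aspvall, B., Plass, M.F., Tarjan, R.E.: A linear-time algorithm for testing the
truth of certain quantified Boolean formulas. Inf. Process. Lett. 8(3),
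121--123 (1979)

\bibitem{COS08}
Cerioli, M.R., Oliveira, F. de S., Szwarcfiter, J.L.: Linear-interval dimension
and PI orders. Electron. Notes Discrete Math. 30, 111--116 (2008)

\bibitem{Cogis82}
Cogis, O.: On the Ferrers dimension of a digraph. Discrete Math. 38, 47--52
(1982)

\bibitem{CK87}
Corneil, D.G., Kamula, P.A.: Extensions of permutation and interval graphs.
Congr. Numer. 58, 267--275 (1987)

\bibitem{DFGKM11}
Dantas, S., de Figueiredo, C.M.H., Golumbic, M.C., Klein, S., Maffray, F.: The
chain graph sandwich problem. Ann. Oper. Res. 188, 133--139 (2011)

\bibitem{FJ}
Francis, M.C., Jacob, D.: The lexicographic method for the threshold cover
problem. arXiv:1912.05819

\bibitem{IP81}
Ibaraki, T., Peled, U.N.: Sufficient conditions for graphs to have threshold
number 2. Ann. Discrete Math. 11, 241--268 (1981)

\bibitem{MS94}
Ma, T.-H., Spinrad, J.P.: On the 2-chain subgraph cover and related problems.
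J. Algorithms 17(2), 251--268 (1994)

\bibitem{Mertzios15}
Mertzios, G.B.: The recognition of simple-triangle graphs and of
linear-interval orders is polynomial. SIAM J. Discrete Math. 29(3), 1150--1185
(2015)

\bibitem{RS95}
Raschle, T., Simon, K.: Recognition of graphs with threshold dimension two. In:
STOC 1995, pp. 650--661 (1995)

\bibitem{Takaoka17}
Takaoka, A.: Recognizing simple-triangle graphs by restricted 2-chain subgraph
cover. In: WALCOM 2017, LNCS, Springer (2017). arXiv:1605.07322

\bibitem{Takaoka20}
Takaoka, A.: A recognition algorithm for simple-triangle graphs. Discrete Appl.
Math. (2020). arXiv:1710.06559
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:cubic}}
\begin{proof}
By symmetry, assume $|V|\le|U|$. Step~2 makes at most $|V|$ pivots, so Steps~2
and~3 take $O(|U||V|^2)$ time. For Step~1, consider each ordered pair $(q,v)$ of
distinct vertices of $V$, and compute in $O(|U|)$ time the sets
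\[
S=\{pv\in E\mid pq\in\hat E\},\quad
T=\{uq\in E\mid uv\in\hat E\},\quad
T'=\{uq\in E\mid uv\in F\}.
\]
An edge is committed exactly when it belongs to $S$ for some pair with
$T\ne\emptyset$. This determines the unit clauses of Lemma~\ref{lem:color}.

The remaining clauses belonging to $(q,v)$ form two families:
$(x_e\vee x_{e'})$ for $e\in S$ and $e'\in T\cup T'$, and
$(\overline{x_e}\vee\overline{x_{e'}})$ for $e\in S$ and $e'\in T$. Each family
has the form $\{(\alpha\vee\beta)\mid\alpha\in L,\ \beta\in L'\}$ for sets $L$
and $L'$ of at most $|U|$ literals. It is satisfied exactly when all literals
of $L$ are true or all literals of $L'$ are true. We may therefore replace it
by the clauses $(\alpha\vee y)$ for $\alpha\in L$ and $(\overline y\vee\beta)$
for $\beta\in L'$, where $y$ is a new variable. The resulting instance has size
$O(|U||V|^2)$, and its solutions, restricted to the variables $x_e$, are exactly
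the admissible colorings.
\qed
\end{proof}

\end{document}
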